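\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\tp{\operatorname{tp}}
\def\acl{\operatorname{acl}}
\def\cl{\operatorname{cl}}
\def\EM{\operatorname{EM}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cat{{}^{\frown}}

\title{Categoricity up to Borel Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complete countable theories whose uncountable totally Borel models are all Borel isomorphic. They are the uncountably categorical theories whose strongly minimal sets are disintegrated with finite interalgebraicity classes. This answers the Borel isomorphism form of the categoricity question for Borel models, raised by Marker. We also show that every other uncountably categorical theory has $2^{\aleph_0}$ totally Borel models which are pairwise incomparable under Borel elementary embeddings. In particular, in every characteristic, the algebraically closed field of size continuum has Borel dimension $2^{\aleph_0}$.
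\end{abstract}

\maketitle

\section{Introduction}

The groups $(\mathbb{R},+)$ and $(\mathbb{R}^{2},+)$ are isomorphic, since one can match a Hamel basis of the first with a Hamel basis of the second. No isomorphism between them is Borel. The same matching of bases lies behind the following theorem of Morley \cite{Morley} and Baldwin and Lachlan \cite{BL}.

\begin{theorem}\label{MBL} A complete countable theory with infinite models is categorical in some uncountable cardinal if and only if it is categorical in all of them, if and only if it is $\omega$-stable and has no Vaughtian pairs.
\end{theorem}

We ask what becomes of this theorem when both the models and the isomorphisms must be Borel. By a \textit{Borel model} we mean a totally Borel model in the sense of Friedman (see \cite{St}): the universe is an uncountable standard Borel space and all definable sets are Borel. A theory is \textit{Borel categorical} if any two of its Borel models are Borel isomorphic.

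Steinhorn \cite{St} studied Morley's theorem for Borel models under abstract isomorphism. When Marker \cite{Marker} recalled that problem in 2003, he also raised the version for Borel isomorphism, and predicted that it would behave very differently. Borel isomorphisms between Borel structures were later investigated by Hjorth and Nies \cite{HN}. The number of Borel presentations of a structure up to Borel isomorphism is called its \textit{Borel dimension}. It is known that $(\mathbb{R},+)$ has Borel dimension $2^{\aleph_0}$ and that the field $\mathbb{C}$ has Borel dimension greater than one (see \cite{HN} and the survey \cite{MN}). These results concern individual structures, and we know of no earlier general criterion. Recently, Goh and Tran \cite[Section 10]{GT} asked more broadly for a theory of categoricity in which Borel complexity takes the place of cardinality.

Let $D$ be a strongly minimal set defined over a countable model $M_0$. We say that $D$ \textit{has finite classes} if each element of $D \setminus M_0$ is interalgebraic over $M_0$ with only finitely many elements of $D$. For a complete countable theory $T$ with infinite models, we prove the following.
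\begin{enumerate}[(T1)]
\item $T$ is Borel categorical if and only if it is uncountably categorical and some (equivalently, every) strongly minimal set is disintegrated and has finite classes.
\item If $T$ is uncountably categorical and not Borel categorical, then it has $2^{\aleph_0}$ Borel models, none of which admits a Borel elementary embedding into another.
\end{enumerate}
So an uncountably categorical theory has either one Borel model or the largest possible number.

Most of the work goes into (T2). An arbitrary strongly minimal set has no topology to work with, so the models must be built by hand. We index elements $x_z \in D$ by the points $z$ of a Cantor space. Elements from different tail equivalence classes are independent. Within each class we plant dependent finite configurations, arranged like the edges of the graph $G_0$ of Kechris, Solecki and Todorcevic \cite{KST}. By a Baire category argument, no countable Borel partition can break up all of these configurations. This lets us recover from the model which configurations were planted, up to a finite error.

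One must also enlarge the family $(x_z)$ to a Borel model without adding dimension. Some care is needed here, since a complete consistent Borel theory need not have a Borel model \cite{HN}. Like Hrushovski and Shelah \cite{HS} and Baldwin and Laskowski \cite{BLas}, we write the model as a union of countable models indexed by finite sets. Our indices, however, are finite sets of tail classes, and these have no Borel choice of representatives. We use hyperfiniteness to make the choices for different representatives cohere. We then use the geometry of $D$ to show that each single element of the model does have a canonical name.

Section 2 collects the background. Section 3 treats systems of models, and Section 4 contains the construction of Borel models. In Section 5 we count the Borel models of an uncountably categorical theory, which gives (T2). In Section 6 we deal with the remaining theories, deduce (T1), and give examples.

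\section{Preliminaries}

The language $\mathcal{L}$ is countable, $T$ is a complete $\cL$-theory with infinite models, and $\cU$ is a monster model in which sets of size $2^{\aleph_0}$ are small. We identify a natural number $k$ with $\{0,\dots,k-1\}$. Our references are \cite{TZ} for stability theory and \cite{Kechris} for descriptive set theory.

\subsection{Borel models}

Equality in a Borel model is always true equality; we do not allow quotients by Borel equivalence relations. There are only $2^{\aleph_0}$ Borel sets of reals, so $T$ has at most $2^{\aleph_0}$ Borel models up to Borel isomorphism.

We recall Friedman's basic construction. Let $J$ be $\mathbb{R}$, or $\mathbb{R}^{\omega}$ with the lexicographic order. Fix a Skolemization of $T$ and a non-constant indiscernible sequence of finite tuples indexed by $J$. Let $\EM(J)$ be the $\cL$-reduct of its Skolem hull. The elements of $\EM(J)$ have the form $t(\bar{\jmath})$, where $t$ is a Skolem term and $\bar{\jmath}$ is an increasing tuple from $J$.

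\begin{fact}\label{EM} The structure $\EM(J)$ is isomorphic to a Borel model.
\end{fact}

Indeed, call an argument of $t$ \textit{essential} if changing that argument alone can change the value of $t$. By indiscernibility and density, $t(\bar{\jmath})$ depends only on the essential entries of $\bar{\jmath}$, and two representations of one element have the same set of essential entries. Represent each element by the first possible term. The universe becomes a countable disjoint union of sets of the form $[J]^{k}$, and the truth value of a formula depends only on the terms involved and the relative order of the indices.

The next results are due to Friedman and Steinhorn. See \cite{St}, and \cite{Marker} for a summary.

\begin{fact}\label{Steinhorn} The following hold.
\begin{enumerate}[$(i)$]
\item $T$ has a Borel model in which every infinite definable set is uncountable.
\item If $T$ is not $\omega$-stable, then some Borel model of $T$ realizes uncountably many types over a countable subset.
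\item If $T$ is stable and has a Vaughtian pair, then some Borel model of $T$ has a countably infinite definable set.
\end{enumerate}
\end{fact}

\subsection{Strongly minimal sets}\label{sm}

Suppose that $T$ is uncountably categorical. Fix a countable model $M_0$ and a strongly minimal set $D \subseteq \cU$ defined over a finite tuple $\bar{c}$ from $M_0$. For $A \subseteq \cU$ we put
\begin{equation*}
\cl(A) = D \cap \acl(M_0 \cup A).
\end{equation*}
Independence and dimension are over $M_0$ unless another base is named. The set $D$ is \textbf{disintegrated} if $\cl(B) = \bigcup_{b \in B} \cl(b)$ for all non-empty $B \subseteq D$. It \textbf{has finite classes} if $\cl(a) \setminus M_0$ is finite for $a \in D \setminus M_0$.

\begin{fact}\label{basic} Let $M_0 \subseteq A$, and let $N \supseteq M_0$ be a model.
\begin{enumerate}[$(i)$]
\item If $A \subseteq N$, then $N$ is atomic over $A$ if and only if $D(N) = \cl(A)$.
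\item Every subset of $D$ is independent from $A$ over $M_0 \cup \cl(A)$.
\item If $u \notin N$, then $\cl(Nu)$ has finite, non-zero dimension over $D(N)$.
\end{enumerate}
\end{fact}

These are standard consequences of Theorem \ref{MBL}. For $(i)$, the generic type of $D$ over $A$ is not isolated, since $D(M_0)$ is infinite. Conversely, if $D(N) = \cl(A)$, then a prime model over $A$ inside $N$ equals $N$, as there are no Vaughtian pairs. For $(ii)$, take $P$ prime over $A$ and recall that every $P$-definable subset of $D^{n}$ is definable over $\bar{c} \cup D(P)$. For $(iii)$, the prime model over $Nu$ has a new element of $D$, and infinite dimension would give an infinite forking chain.

The following is also well known. We give the short proof.

\begin{lemma}\label{asm} If $D$ is disintegrated, then $u \in \acl(M_0 \cup \cl(u))$ for every $u \in \cU$.
\end{lemma}

\begin{proof} Let $A = M_0 \cup \cl(u)$ and suppose $u \notin \acl(A)$. Take a model $N \supseteq A$ independent from $u$ over $A$. Then $u \notin N$, so there is some $d \in \cl(Nu) \setminus N$. Note that $d \notin \acl(Au)$, because $\cl(u) \subseteq N$. Let $(N_i,d_i)_{i \in \omega}$ be realizations of $\tp(Nd/Au)$ which are independent over $Au$, and put $C = \bigcup_i N_i$. Then the $d_i$ are independent. Moreover $u$ is independent from $C$ over each $N_i$, so $d_i \notin \cl(C)$. By disintegration the $d_i$ are independent over $M_0 \cup \cl(C)$, and hence over $C$ by Fact \ref{basic}$(ii)$. They are all algebraic over $Cu$, so the types $\tp(u/Cd_0 \dots d_i)$ form an infinite forking chain. This contradicts $\omega$-stability.
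\end{proof}

\section{Systems of models}

In Sections 3, 4 and 5, $T$ is uncountably categorical and we keep the notation of Section \ref{sm}. Here we show that compatible elementary maps on the members of a system of models can be glued. This is a form of Shelah's uniqueness of stable systems \cite[Chapter XII]{Shelah}. We prove it directly, because our hypotheses only constrain the points of $D$.

\begin{definition} Let $(B_i)_{i \in I}$ be an independent family of countable subsets of $D$, and write $B_F = \bigcup_{i \in F} B_i$ for $F \subseteq I$. Let $\cS$ be a non-empty family of finite subsets of $I$ which is closed under subsets. A \textbf{system} on $\cS$ is a family of countable models $(N_F)_{F \in \cS}$ such that $N_{\emptyset} = M_0$, $N_G \subseteq N_F$ whenever $G \subseteq F$, and $D(N_F) = \cl(B_F)$. For $F \neq \emptyset$ we put
\begin{equation*}
\partial_F = B_F \cup \bigcup_{G \subsetneq F} N_G.
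\end{equation*}
\end{definition}

By Fact \ref{basic}$(i)$, $N_F$ is atomic over $\partial_F$.

\begin{lemma}\label{isolation} Suppose that $\cS$ is finite and $F \neq \emptyset$ is maximal in $\cS$. Let $A = B_I \cup \bigcup_{G \in \cS \setminus \{F\}} N_G$. Then the type over $A$ of any finite tuple from $N_F$ is isolated by a formula over $\partial_F$.
\end{lemma}

\begin{proof} We use induction on $|\cS|$. It is enough to show that every formula over $\partial_F$ which is realized in $A$ is realized in $\partial_F$. Indeed, a formula which isolates a type over $\partial_F$ then also isolates a type over $A$.

List the members of $\cS$ which are not contained in $F$ as $G_1,\dots,G_m$, in order of non-decreasing size. Suppose that $\varphi(b,a_1,\dots,a_m)$ holds, where $\varphi$ is over $\partial_F$, $b$ is a tuple from $B_{I \setminus F}$, and $a_j$ is a tuple from $N_{G_j}$. The induction hypothesis applies to $G_j$ in the family $\{G : G \subsetneq F\} \cup \{G_1,\dots,G_j\}$. So the type of $a_j$ over $B_I \cup \partial_F \cup \bigcup_{i<j} N_{G_i}$ is isolated by a formula over $\partial_{G_j}$. Working from $j = m$ down to $j = 1$, and enlarging $b$ and the earlier $a_i$ as we go, we may write this formula as
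\begin{equation*}
\theta_j\big(y_j;\, b,\, (a_i : G_i \subsetneq G_j)\big),
\end{equation*}
where all undisplayed parameters lie in $N_{G_j \cap F}$. Replace each $a_i$ by the variable $y_i$. Then $\bigwedge_{i \leq j} \theta_i$ isolates $\tp(a_1 \dots a_j/B_I \cup \partial_F)$. Hence $b$ satisfies the following formulas over $\partial_F$:
\begin{equation*}
\forall y_1 \dots y_{j-1}\Big(\bigwedge_{i<j} \theta_i \to \exists y_j\, \theta_j\Big) \quad (j \leq m), \qquad
\forall y_1 \dots y_m \Big(\bigwedge_{i \leq m} \theta_i \to \varphi\Big).
\end{equation*}
The tuple $b$ is independent from $D(N_F) = \cl(B_F)$, and so from $N_F$ by Fact \ref{basic}$(ii)$. Thus $\tp(b/\partial_F)$ is finitely satisfiable in $M_0$, and some $b'$ from $M_0$ satisfies the same formulas. We can now choose $a'_1,\dots,a'_m$ in turn, with $a'_j$ a solution of $\theta_j(y_j;b',(a'_i : G_i \subsetneq G_j))$ in $N_{G_j \cap F}$, because this model contains all the parameters. Then $\varphi(b',a'_1,\dots,a'_m)$ holds. Since $F$ is maximal we have $G_j \cap F \subsetneq F$, so this realization lies in $\partial_F$.
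\end{proof}

\begin{corollary}\label{systems} Let $(N_F)_{F \in \cS}$ be a system, with $\cS$ finite.
\begin{enumerate}[$(i)$]
\item Let $f : B_I \to \cU$ and $f_F : N_F \to \cU$, for $F \in \cS$, be elementary over $M_0$. If each $f_F$ extends $f|_{B_F}$ and all $f_G$ with $G \subseteq F$, then $f \cup \bigcup_F f_F$ is an elementary map.
\item If $F \notin \cS$ and all proper subsets of $F$ are in $\cS$, then $\cl(\partial_F) = \cl(B_F)$. So a prime model over $\partial_F$ extends the system to $\cS \cup \{F\}$.
\end{enumerate}
\end{corollary}

\begin{proof} For $(i)$, add the maps $f_F$ one at a time in order of $|F|$, using Lemma \ref{isolation}. For $(ii)$, the same lemma with $I = F$ shows that $\partial_F$ is atomic over $M_0 \cup B_F$. So is a prime model over $\partial_F$, and Fact \ref{basic}$(i)$ applies.
\end{proof}

\section{Borel models generated by arrays}

We now construct the Borel models needed for (T2). All formulas and types in this section are over $M_0$.

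\subsection{Arrays}

Let $X = \prod_{n \in \omega} k_n$, where the $k_n$ are positive integers and $k_n \geq 2$ infinitely often. Write $z \mathrel{E_n} w$ if $z(m) = w(m)$ for all $m \geq n$, and let $E = \bigcup_n E_n$. We call an $E_n$-class an \textbf{$n$-block}. We order $X$ and its finite powers lexicographically.

\begin{definition} A family of elements of $\cU$ indexed by a standard Borel space is \textbf{Borel} if, for every formula, the set of tuples of indices whose elements satisfy it is Borel. An \textbf{array} is a Borel family $(x_z)_{z \in X}$ of distinct elements of $D \setminus M_0$ such that the sets $B_{\xi} = \{x_z : z \in \xi\}$, for $\xi \in X/E$, are independent. For a block $C$ we write $x_C = \{x_z : z \in C\}$.
\end{definition}

\begin{proposition}\label{hull} Let $(x_z)_{z \in X}$ be an array which satisfies one of the following.
\begin{enumerate}[$(a)$]
\item For every $n$ and any two distinct $n$-blocks $C$ and $C'$, the sets $x_C$ and $x_{C'}$ are independent.
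\item $D$ is disintegrated and every $B_{\xi}$ has dimension one.
\end{enumerate}
Then there is a system $(N_F)$ on the finite subsets of $X/E$ such that $M = \bigcup_F N_F$ can be made into a Borel model in which the map $z \mapsto x_z$ is Borel.
\end{proposition}

\begin{proof} Let $X^{(k)}$ be the set of $k$-tuples of pairwise $E$-inequivalent points. For $\bar{z} \in X^{(k)}$, let $F(\bar{z})$ be the set of their classes.

\textbf{Step 1:} We construct a system $(N_F)$ and surjections $u_{\bar{z}} : \omega \to N_{F(\bar{z})}$ such that the elements $x_z$ and $u_{\bar{z}}(j)$ together form a Borel family.

We proceed by induction on $k = |F|$, starting with any enumeration $u_{\emptyset}$ of $M_0$. Let $\bar{z} \in X^{(k)}$ and $F = F(\bar{z})$. Let $e_{\bar{z}}$ list all $x_w$ with $w \in \bigcup F$ and all $u_{\bar{w}}(j)$ with $F(\bar{w}) \subsetneq F$, so that the indices in the list are Borel functions of $\bar{z}$. Then $e_{\bar{z}}$ enumerates $\partial_F$, and its type is a Borel function of $\bar{z}$.

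Run a Henkin construction over $e_{\bar{z}}$ in variables $(y_j)_{j \in \omega}$. Besides deciding all formulas and adding witnesses, we require that every entry of $e_{\bar{z}}$ equals some $y_j$, and that every $y_j$ either lies outside $D$ or satisfies an algebraic formula over $e_{\bar{z}}$. The last requirement can always be met, since a consistent formula is realized in the prime model over $\partial_F$. At each step take the first formula, in a fixed list, which meets the current requirement and is consistent with the earlier choices. This produces a complete type $q_{\bar{z}}$ over $e_{\bar{z}}$ which is a Borel function of $\bar{z}$. By Corollary \ref{systems}$(ii)$, it describes an enumerated model $P_{\bar{z}} \supseteq \partial_F$ with $D(P_{\bar{z}}) = \cl(B_F)$.

If $F(\bar{z}) = F(\bar{w}) = F$, then $P_{\bar{z}}$ and $P_{\bar{w}}$ are countable and atomic over $\partial_F$. The back-and-forth construction which always picks the least suitable index gives an isomorphism $g_{\bar{z}\bar{w}}$ between them over $\partial_F$. It is a Borel function of $(\bar{z},\bar{w})$.

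These isomorphisms need not compose correctly, so we keep only some of them. Let $R_0$ be equality on $X^{(k)}$, and let $R_{n+1}$ relate two tuples if they meet the same $n$-blocks. The $R_n$ are finite Borel equivalence relations, and they increase to the relation $F(\bar{z}) = F(\bar{w})$. In each $R_{n+1}$-class, draw an edge from the least point to the least point of every other $R_n$-class inside it. The result is a Borel forest with one component for each $F$. Use $g_{\bar{z}\bar{w}}$ along the edges, and compose these maps and their inverses along paths. This identifies all the $P_{\bar{z}}$ with $F(\bar{z}) = F$, coherently and in a Borel way. Embed the resulting model into $\cU$ over $\partial_F$ in any way. Let $N_F$ be its image, and let $u_{\bar{z}}$ be the enumeration coming from $P_{\bar{z}}$.

We check that the enlarged family is Borel. Finitely many indices involve only a finite family $\cS$ of sets $F$, which we close under subsets. Consider the countable set of formulas which records the type of $B_{\bigcup \cS}$, the types $q_{\bar{z}}$ with $F(\bar{z}) \in \cS$, and the identifications among the corresponding enumerations. This set depends on the given indices in a Borel way. By Corollary \ref{systems}$(i)$ it has only one completion. So a formula holds of the given elements exactly when it follows from a finite part of this set, and this is a Borel condition.

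\textbf{Step 2:} We select one index for each element $u$ of the model $M = \bigcup_F N_F$.

First, $N_F \cap N_G = N_{F \cap G}$. Otherwise Fact \ref{basic}$(iii)$ would give an element of $\cl(B_F) \cap \cl(B_G)$ outside $\cl(B_{F \cap G})$. So there is a least $F$ with $u \in N_F$. For each $\xi \in F$ we now define a non-empty finite set $W_{\xi}(u) \subseteq \xi$. Put $G = F \setminus \{\xi\}$.

Assume $(a)$. The set $V = \cl(N_G u)$ is contained in $\cl(B_G \cup B_{\xi})$ and has finite, non-zero dimension over $\cl(B_G)$. So there is a least $n$ such that $V \subseteq \cl(B_G \cup x_C)$ for some $n$-block $C \subseteq \xi$. This block is unique. Indeed, if $C'$ were another one, then $x_C$ and $x_{C'}$ would be independent over $M_0 \cup B_G$, and so $V \subseteq \cl(B_G)$. Let $W_{\xi}(u) = C$.

Assume instead $(b)$. Since $u \notin N_G$, Lemma \ref{asm} gives $\cl(u) \not\subseteq \cl(B_G)$. By disintegration $\cl(u)$ meets $\cl(B_{\xi}) \setminus M_0$, and so it contains $B_{\xi}$. Let $\psi(x,y)$ be the first formula such that $\psi(x,u)$ is algebraic and has a solution in $B_{\xi}$. Let $W_{\xi}(u) = \{z \in \xi : \; \models \psi(x_z,u)\}$.

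In both cases, let $\bar{z}$ list the points $\min W_{\xi}(u)$, for $\xi \in F$, in increasing order, and let $j$ be least with $u_{\bar{z}}(j) = u$. The pair $(\bar{z},j)$ depends only on $u$. It is also a Borel function of any index $(\bar{w},i)$ of $u$, because its definition quantifies only over formulas and over the countably many indices attached to subsets of $F(\bar{w})$. The fixed points of this function form a Borel subset of $\bigsqcup_k X^{(k)} \times \omega$ which is in bijection with $M$. By Step 1, this bijection makes all definable sets and the map $z \mapsto x_z$ Borel.
\end{proof}

\subsection{Arrays with prescribed edges}\label{edges}

Suppose that for each $n$ we are given $k_n \geq 2$ and the type $p_n$ of a $k_n$-tuple from $D \setminus M_0$. Let $S \subseteq \omega$ be infinite. Put $k^S_n = k_n$ for $n \in S$ and $k^S_n = 1$ otherwise, and let $X_S = \prod_n k^S_n$. Note that $E_n = E_{n+1}$ on $X_S$ when $n \notin S$. For $n \in S$ choose $s_n \in \prod_{m<n} k^S_m$ so that every finite initial segment of a point of $X_S$ is extended by infinitely many $s_n$.

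We define types $Q_n$ of tuples indexed by $\prod_{m<n} k^S_m$. Let $Q_0$ be the generic type of $D$. If $n \notin S$, then $Q_{n+1}$ is $Q_n$, reindexed. If $n \in S$, take $\bar{b} = (b_i)_{i<k_n}$ realizing $p_n$. Choose in turn realizations $\bar{a}_i$ of $Q_n$ such that the $s_n$-entry of $\bar{a}_i$ is $b_i$ and $\bar{a}_i$ is independent from $\bar{b}\bar{a}_0 \dots \bar{a}_{i-1}$ over $M_0b_i$. Let $Q_{n+1}$ be the type of the tuple whose $(s \cat i)$-entry is the $s$-entry of $\bar{a}_i$. By transitivity of independence, for any $K \subseteq k_n$,
\begin{equation}\label{free}
\text{if } (b_i)_{i \in K} \text{ is independent, then so is } (\bar{a}_i)_{i \in K}.
\end{equation}

Now choose $(x_z)_{z \in X_S}$ so that $(x_{s \cat t})_s$ realizes $Q_n$ for every $n$ and every $t \in \prod_{m \geq n} k^S_m$, and so that the sets $B_{\xi}$ are independent. This family is Borel. Indeed, given $z_1,\dots,z_m$, take $n$ such that $E$ and $E_n$ agree on these points. By stationarity over $M_0$, the type of $(x_{z_1},\dots,x_{z_m})$ is determined by the restrictions $z_i|_n$ and by which of the $z_i$ are equivalent.

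For $n \in S$, an \textbf{$n$-edge} is a set of the form $\{s_n \cat i \cat t : i<k_n\}$. The corresponding elements $x_z$ realize $p_n$. The next lemma is the usual argument for $G_0$ \cite{KST}.

\begin{lemma}\label{G0} Every non-meager analytic set $Y \subseteq X_S$ contains an $n$-edge for infinitely many $n \in S$.
\end{lemma}

\begin{proof} The set $Y$ has the Baire property, so it is comeager among the extensions of some finite sequence $s$. If $s_n$ extends $s$, then each of the sets $\{t : s_n \cat i \cat t \in Y\}$ is comeager. So these $k_n$ sets have a common point.
\end{proof}

\section{Counting Borel models of uncountably categorical theories}

There are three cases, according to the geometry of $D$. We begin with the one in which the Borel model is unique.

\subsection{Disintegrated sets with finite classes}

\begin{proposition}\label{unique} If $D$ is disintegrated and has finite classes, then $T$ is Borel categorical.
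\end{proposition}

\begin{proof} Let $M$ and $M'$ be Borel models. They are saturated, so we may assume that both contain $M_0$. Interalgebraicity over $M_0$ is a Borel equivalence relation on $D(M) \setminus M_0$ with finite classes, so it has a Borel transversal $I$. By disintegration $I$ is a basis of $D(M)$, and it is uncountable. Choose $I' \subseteq M'$ in the same way, and let $f : I \to I'$ be a Borel bijection. Then $f$ is elementary over $M_0$.

For finite $F \subseteq I$, let $N_F = \acl(M_0 \cup F)$. By Lemma \ref{asm} and Fact \ref{basic}$(i)$, this is the prime model over $M_0 \cup F$, and $M = \bigcup_F N_F$. So $(N_F)$ is a system, and so is the family $N'_F = \acl(M_0 \cup f(F))$. By the Lusin--Novikov theorem, $N_F$ and $N'_F$ have enumerations which are Borel in $F$.

We define isomorphisms $f_F : N_F \to N'_F$ by induction on $|F|$, with $f_{\emptyset}$ the identity. By Corollary \ref{systems}$(i)$, the map $f|_F \cup \bigcup_{G \subsetneq F} f_G$ is elementary. The two models are atomic over its domain and its range respectively. So it extends to an isomorphism by back-and-forth, and picking least indices makes $f_F$ Borel in $F$. The union of the $f_F$ is an isomorphism from $M$ onto $M'$. Its graph is analytic, so it is Borel.
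\end{proof}

\subsection{Embeddings}\label{embeddings}

In each of the other two cases we will choose the types $p_n$ so that Proposition \ref{hull} applies to the family $(x_z)_{z \in X_S}$ of Section \ref{edges}, for every infinite $S$. Let $M_S$ be the resulting Borel model. We will show that if $S \cap S'$ is finite, then there is no Borel $\cL$-elementary embedding $h : M_S \to M_{S'}$. Such an embedding is not assumed to fix $M_0$ or to preserve $D$.

Given $h$, we use the following notation. The array in $M_{S'}$ is $(x'_w)$, and $y_z = h(x_z)$. The elements $y_z$ lie in the conjugate $D'$ of $D$ defined over $h(\bar{c})$. Choose a countable set $F$ of $E$-classes of $X_{S'}$ such that $h(M_0)$ is contained in the countable model
\begin{equation*}
N = \bigcup \{N_G : G \subseteq F \text{ finite}\} \prec M_{S'}.
\end{equation*}

\begin{observation}\label{transfer} The following hold.
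\begin{enumerate}[$(i)$]
\item For all but countably many $z$, we have $y_z \notin N$, and then $y_z$ is interalgebraic over $N$ with an element of $\cl(\{x'_w : w \in X_{S'}\})$.
\item The set $\{x'_w : w \notin \bigcup F\}$ is independent from $N$ over $M_0$.
\end{enumerate}
\end{observation}

\begin{proof} If $y_z \notin N$, then Fact \ref{basic}$(iii)$ gives $d \in \cl(Ny_z) \setminus N$, and $d \in D(M_{S'})$. Since $D'$ is strongly minimal and defined over $N$, we get $y_z \in \acl(Nd)$. Statement $(ii)$ follows from Fact \ref{basic}$(ii)$.
\end{proof}

\subsection{Non-disintegrated sets}

Suppose that $D$ is not disintegrated. Then there is a minimal dependent subset of $D$ with at least three elements. Call three of them $a,b,e$, and replace $M_0$ by a prime model over $M_0$ and the remaining ones. By Fact \ref{basic}, the triple $(a,b,e)$ is now pairwise independent, and each of its entries is in the closure of the other two.

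Our edges will be large tuples of small dimension, all of whose short subtuples are independent. We obtain them from perfect hash families (see \cite{FK}).

\begin{lemma}\label{hash} Let $k \geq r \geq 2$ and $\ell = \lfloor r \log_2 k \rfloor + 1$. There is a $k$-tuple from $D$ of dimension at most $1 + r^2 \ell$ in which any $r$ entries are independent.
\end{lemma}

\begin{proof} A random map from $k$ to $r^2$ fails to be injective on a given $r$-element set with probability less than $1/2$. Since $k^r 2^{-\ell} < 1$, there are maps $\pi_1,\dots,\pi_{\ell} : k \to r^2$ such that on each $r$-element subset of $k$ some $\pi_i$ is injective.

Take independent elements $b^0$ and $a_{i,j}$ of $D$, for $1 \leq i \leq \ell$ and $j<r^2$. For $t<k$ let $b^0_t = b^0$, and choose $b^i_t$ so that $(a_{i,\pi_i(t)},b^{i-1}_t,b^i_t)$ realizes $\tp(a,b,e/M_0)$. This is possible because $b^{i-1}_t$ is generic and lies in the closure of $b^0$ and the $a_{i',j}$ with $i'<i$. The tuple $(b^{\ell}_t)_{t<k}$ has dimension at most $1 + r^2\ell$.

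Fix $i$, and let $A_i$ consist of $M_0$, $b^0$ and all $a_{i',j}$ with $i' \neq i$. Over $A_i$, the element $b^{\ell}_t$ is interalgebraic with $b^i_t$, and so with $a_{i,\pi_i(t)}$. Hence $(b^{\ell}_t)_{t \in K}$ is independent whenever $\pi_i$ is injective on $K$.
\end{proof}

We choose $p_n$ by recursion. Put $L_n = \prod_{m<n} k_m$ and $r_n = (n+2)L_n$. For fixed $r$, the dimension in Lemma \ref{hash} is $O(\log k)$. So there is a type $p_n$ of a $k_n$-tuple of dimension $d_n$, with $k_n \geq r_n$, such that any $r_n$ entries are independent and
\begin{equation}\label{growth}
k_n > n\,(n d_n L_n)^n.
\end{equation}

\begin{lemma}\label{blocks} For any infinite $S$, and any collection of at most $r_n$ distinct $n$-blocks $C$ of $X_S$, the sets $x_C$ are independent.
\end{lemma}

\begin{proof} The $B_{\xi}$ are independent, so we may assume that the blocks lie in a single $m$-block, and use induction on $m \geq n$. Suppose they lie in an $(m+1)$-block. They meet at most $r_n \leq r_m$ of the $m$-blocks inside it. These $m$-blocks give independent sets by (\ref{free}), and the induction hypothesis applies within each of them.
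\end{proof}

In particular, the $x_z$ are distinct and condition $(a)$ of Proposition \ref{hull} holds. So $M_S$ is defined.

\begin{proposition}\label{nontrivial} With these choices, if $S$ and $S'$ are infinite and $S \cap S'$ is finite, then there is no Borel elementary embedding of $M_S$ into $M_{S'}$.
\end{proposition}

\begin{proof} Suppose there is one, and use the notation of Section \ref{embeddings}. Let $\theta(y,v_1,\dots,v_m)$ be a formula over $N$ which has at most $c$ solutions in $y$ for every $\bar{v}$, where $m,c \geq 1$. Let $Y_{\theta}$ be the set of $z \in X_S$ for which there is a tuple $\bar{w}$ such that $\theta(y_z,x'_{\bar{w}})$ holds and $y_z$ is not algebraic over $N$ together with a proper subtuple of $x'_{\bar{w}}$. These countably many sets are analytic. By Observation \ref{transfer}$(i)$ they cover all but countably many points, so one of them is non-meager. By Lemma \ref{G0} it contains an $n$-edge $Z$ with $n \notin S'$ and $n \geq m,c$.

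The elements $y_z$, for $z \in Z$, are $k_n$ distinct points of $D'$. Since $h(M_0) \subseteq N$, they have dimension at most $d_n$ over $N$. We will find $d_n + 1$ independent ones among them.

For each $z \in Z$ choose a witness $\bar{w}_z$. By minimality, no entry of $\bar{w}_z$ lies in $\bigcup F$. Let $\mathcal{C}$ be the set of $n$-blocks of $X_{S'}$ met by these tuples. Then $|\mathcal{C}| \leq mk_n \leq r_{n+1}$. Since $n \notin S'$, the members of $\mathcal{C}$ are also $(n+1)$-blocks. By Lemma \ref{blocks} and Observation \ref{transfer}$(ii)$, the sets $x'_C$, for $C \in \mathcal{C}$, are independent over $N$.

Any $d_n$ of the tuples $\bar{w}_z$ meet at most $md_n$ blocks, and these contain at most $md_nL_n$ points. The number of $z \in Z$ for which $\bar{w}_z$ lies entirely within those blocks is at most $c(md_nL_n)^m$, which is less than $k_n$ by (\ref{growth}). So we can choose $z_0,\dots,z_{d_n} \in Z$ such that each $\bar{w}_{z_j}$ meets a block $C_j$ which the earlier tuples miss.

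Suppose that $y_{z_j} \in \acl(Ny_{z_0} \dots y_{z_{j-1}})$. Then $y_{z_j}$ is algebraic over $N \cup \bigcup\{x'_C : C \in \mathcal{C},\, C \neq C_j\}$, and this set is independent from $x'_{C_j}$ over $N$. Hence $y_{z_j}$ is already algebraic over $N$ and the entries of $x'_{\bar{w}_{z_j}}$ indexed outside $C_j$. This contradicts minimality. So $y_{z_0},\dots,y_{z_{d_n}}$ are independent over $N$, which is impossible.
\end{proof}

\subsection{Disintegrated sets with infinite classes}

Suppose that $D$ is disintegrated and does not have finite classes. Now the edges will be interalgebraic pairs, and we tell them apart by the complexity of the formula which relates them. To compare complexities across an embedding, we need these formulas to use only finitely many parameters.

\begin{lemma}\label{finiteparam} Let $D$ be disintegrated. If $a,b \in D \setminus M_0$ and $b \in \cl(a)$, then $a$ and $b$ are interalgebraic over $\bar{c}$.
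\end{lemma}

\begin{proof} Every $M_0$-definable subset of $D^2$ is definable over $\bar{c} \cup D(M_0)$. So there is a minimal finite $A \subseteq D(M_0)$ with $b \in \acl(\bar{c}Aa)$. Then $A \cup \{a,b\}$ is a minimal dependent set over $\bar{c}$. A copy of it which is independent from $M_0$ over $\bar{c}$ is a minimal dependent set over $M_0$. By disintegration, $A$ is empty.
\end{proof}

List as $\psi_0,\psi_1,\dots$ the formulas over $\bar{c}$ which define a finite-to-finite relation on $D$. Let $\delta(a,b)$ be the least $m$ such that $\psi_m(a,b) \vee \psi_m(b,a)$ holds, if there is one. By Lemma \ref{finiteparam}, $\delta$ is defined on all interalgebraic pairs from $D \setminus M_0$. Given $a$ and $m$, only finitely many $b$ satisfy $\delta(a,b) \leq m$. So $\delta$ is unbounded on these pairs.

Let $\bar{c}'$ be a conjugate of $\bar{c}$, and let $D'$ and $\delta'$ be the corresponding conjugates of $D$ and $\delta$. Let $\bar{e}$ be a finite tuple beginning with $\bar{c}\bar{c}'$, and let $\chi(y,x,\bar{e})$ define a finite-to-finite relation between $D'$ and $D$. Consider the quadruples $(y,y^*,x,x^*)$ such that $y \notin \acl(\bar{e})$, both $\chi(y,x,\bar{e})$ and $\chi(y^*,x^*,\bar{e})$ hold, and both $\delta'(y,y^*)$ and $\delta(x,x^*)$ are defined. For fixed $y$ and $m$, only finitely many of them have one of these two values at most $m$. All choices of $y$ are conjugate over $\bar{e}$. So there is a non-decreasing $g : \omega \to \omega$ such that all these quadruples satisfy
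\begin{equation}\label{distortion}
\delta(x,x^*) \leq g(\delta'(y,y^*)) \quad \text{and} \quad \delta'(y,y^*) \leq g(\delta(x,x^*)).
\end{equation}
We can take $g$ to depend only on the $\cL$-formula $\chi$ and on $\tp(\bar{e}/\emptyset)$. By $\omega$-stability, only countably many functions $g$ arise.

Fix an increasing function $H : \omega \to \omega$, with $H(m) > m$, which eventually dominates each of them. By the same finiteness argument, we may also require that
\begin{equation}\label{triangle}
\delta(a,e) \leq H\big(\max\{\delta(a,b),\delta(b,e)\}\big)
\end{equation}
for all interalgebraic $a,b,e \in D \setminus M_0$. Let $U_0 = \delta(a,a)$ for $a \in D \setminus M_0$. Given $U_n$, let $p_n$ be the type of an interalgebraic pair $(a,b)$ from $D \setminus M_0$ with
\begin{equation*}
\ell_n := \delta(a,b) > H^3(U_n),
\end{equation*}
and put $U_{n+1} = H^2(\ell_n)$. Here the exponents denote iteration, and $k_n = 2$.

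\begin{lemma}\label{gaps} Let $S$ be infinite and $w,w^* \in X_S$.
\begin{enumerate}[$(i)$]
\item If $w \mathrel{E_n} w^*$, then $\delta(x_w,x_{w^*}) \leq U_n$.
\item If $w \mathrel{E_{n+1}} w^*$ but not $w \mathrel{E_n} w^*$, then $\delta(x_w,x_{w^*}) > H(U_n)$.
\end{enumerate}
\end{lemma}

\begin{proof} In the situation of $(ii)$, there is an $n$-edge $\{v,v^*\}$ with $v \mathrel{E_n} w$ and $v^* \mathrel{E_n} w^*$. Applying (\ref{triangle}) twice along $w,v,v^*,w^*$ gives the induction step for $(i)$. If $(ii)$ failed, then applying it twice along $v,w,w^*,v^*$ would give $\ell_n \leq H^3(U_n)$.
\end{proof}

In particular, the $x_z$ are distinct and condition $(b)$ of Proposition \ref{hull} holds. So $M_S$ is again defined.

\begin{proposition}\label{trivial} With these choices, if $S$ and $S'$ are infinite and $S \cap S'$ is finite, then there is no Borel elementary embedding of $M_S$ into $M_{S'}$.
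\end{proposition}

\begin{proof} Suppose that $h$ is one. Use the notation of Section \ref{embeddings}, and let $\bar{c}' = h(\bar{c})$. By Observation \ref{transfer}$(i)$ and disintegration, each $y_z \notin N$ is interalgebraic over $N$ with some $x'_w$. So there is a formula $\chi(y,x,\bar{e})$ as above, with $\bar{e}$ from $N$, such that the analytic set
\begin{equation*}
Y = \{z \in X_S : y_z \notin N \text{ and } \models \chi(y_z,x'_w,\bar{e}) \text{ for some } w\}
\end{equation*}
is non-meager. Let $g$ be the function attached to $\chi$ and $\bar{e}$. By Lemma \ref{G0}, $Y$ contains an $n$-edge $\{z,z^*\}$, where $n \notin S'$ is so large that $g(m) \leq H(m)$ for all $m \geq U_n$. Then $\delta'(y_z,y_{z^*}) = \ell_n$.

Let $w$ and $w^*$ be witnesses for $z$ and $z^*$. The elements $x'_w$ and $x'_{w^*}$ lie outside $N$ and are interalgebraic over $N$. So $w \mathrel{E} w^*$ by Observation \ref{transfer}$(ii)$. By (\ref{distortion}),
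\begin{equation*}
\delta(x'_w,x'_{w^*}) \leq g(\ell_n) \leq H(\ell_n) < U_{n+1}.
\end{equation*}
Lemma \ref{gaps}$(ii)$ now forces $w \mathrel{E_{n+1}} w^*$. Since $n \notin S'$, this means that $w \mathrel{E_n} w^*$. By Lemma \ref{gaps}$(i)$ and (\ref{distortion}), we get $\ell_n \leq g(U_n) \leq H(U_n)$. This contradicts the choice of $\ell_n$.
\end{proof}

We can now prove (T2).

\begin{theorem}\label{dichotomy} Let $T$ be uncountably categorical, and let $D$ be any strongly minimal set defined over a countable model. If $D$ is disintegrated and has finite classes, then $T$ is Borel categorical. Otherwise, $T$ has $2^{\aleph_0}$ Borel models, none of which admits a Borel elementary embedding into another.
\end{theorem}

\begin{proof} The first statement is Proposition \ref{unique}. For the second, let $S$ range over an almost disjoint family of $2^{\aleph_0}$ infinite subsets of $\omega$, and apply Proposition \ref{nontrivial} or Proposition \ref{trivial}.
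\end{proof}

\section{Borel categoricity}

In this section $T$ is again an arbitrary complete countable theory with infinite models. It remains to show that a Borel categorical theory is uncountably categorical. We follow Steinhorn's approach through Theorem \ref{MBL} (see \cite{St,Marker}), which makes no use of the measurability of isomorphisms. In addition to Fact \ref{Steinhorn}, we need two properties of $\EM(\mathbb{R})$. The first is standard.

\begin{lemma}\label{stableEM} If $T$ is stable, then $\EM(\mathbb{R})$ realizes only countably many types over each countable subset.
\end{lemma}

\begin{proof} Let $C \subseteq \mathbb{R}$ be countable. We show that the $\cL$-type of $t(\bar{\jmath})$ over the Skolem hull of $C$ depends only on $t$ and on the positions and values of the entries of $\bar{\jmath}$ which lie in $C$. Suppose that $\bar{\jmath}$ and $\bar{\jmath}'$ agree in this sense. Consider a formula $\varphi(t(\bar{\jmath}),s(\bar{d}))$, where $\varphi \in \cL$, $s$ is a tuple of terms, and $\bar{d}$ is an increasing tuple from $C$.

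We can pass from $\bar{\jmath}$ to $\bar{\jmath}'$ through increasing tuples, keeping the entries from $C$ fixed and moving one other entry at a time. We arrange that the moving entry never lands on an entry of $\bar{d}$, and crosses at most one at each step. By indiscernibility, the truth value can only change at a step where some $d_i$ is crossed, and then $d_i$ is not an entry of the current tuple. Take an interval around $d_i$ which contains no other entry of either tuple. Substitute distinct points $\alpha$ and $\beta$ of this interval for the moving entry and for $d_i$. If the truth value changes at this step, then the formula takes one value when $\alpha<\beta$ and the other when $\alpha>\beta$. So $\varphi$ has the order property, a contradiction.
\end{proof}

\begin{lemma}\label{nochain} There is no formula $\varphi$ and family of tuples $(\bar{b}_v)_{v \in \mathbb{R}^{\omega}}$ in $\EM(\mathbb{R})$ such that $\varphi(\bar{b}_u,\bar{b}_v)$ holds exactly when $u<v$.
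\end{lemma}

\begin{proof} Call a map $f : \mathbb{R}^{k+1} \to \mathbb{R}^n$ a \textit{coding} if the order type of the pair $(f(u),f(v))$ determines whether $u<v$ lexicographically. Codings are injective.

\textbf{Claim:} If $f : \mathbb{R}^{k+1} \to \mathbb{R}^n$ is a coding and $C \subseteq \mathbb{R}$ is countable, then some $f(v)$ has more than $k$ entries outside $C$.

For $k = 0$ this follows from injectivity. Let $k>0$. Suppose that for every $r \in \mathbb{R}$ there are $u_r<v_r$, both with first coordinate $r$, such that $f(u_r)$ and $f(v_r)$ have no common entry outside $C$. Surround the distinct entries of these two tuples by disjoint rational intervals. There are $r>r'$ for which the order type, the intervals, and the positions and values of the entries in $C$ are the same. Then $(f(u_r),f(v_{r'}))$ has the same order type as $(f(u_r),f(v_r))$. So $u_r<v_{r'}$, which is false.

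Hence there is an $r$ such that the images of any two points of $\{r\} \times \mathbb{R}^k$ share an entry outside $C$. Fix $u \in \{r\} \times \mathbb{R}^k$, and let $C'$ consist of $C$ and the entries of $f(u)$. By induction, for some $v \in \{r\} \times \mathbb{R}^k$ the tuple $f(v)$ has at least $k$ entries outside $C'$. It also has an entry in $C' \setminus C$. This proves the claim.

Now suppose that such a family exists, and write $\bar{b}_v = t_v(\bar{\jmath}_v)$. There are a tuple of terms $t$ and a finite sequence $s$ of reals such that every finite extension of $s$ is an initial segment of some $v$ with $t_v = t$. Otherwise we could build, by successive finite extensions, a point $v$ which avoids each of the countably many $t$. Let $n$ be the number of arguments of $t$. Choose one such $v$ for each extension of $s$ by $n+1$ entries. The tuples $\bar{\jmath}_v$ then give a coding from $\mathbb{R}^{n+1}$ to $\mathbb{R}^n$, contrary to the claim.
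\end{proof}

\begin{theorem}\label{main} Let $T$ be a complete countable theory with infinite models. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $T$ is Borel categorical.
\item $T$ is uncountably categorical, and some strongly minimal set defined over a countable model is disintegrated and has finite classes.
\item $T$ is uncountably categorical, and every strongly minimal set defined over a countable model is disintegrated and has finite classes.
\end{enumerate}
\end{theorem}

\begin{proof} By Theorem \ref{dichotomy}, it suffices to show that $(i)$ fails when $T$ is not uncountably categorical. Theorem \ref{MBL} leaves three cases. If $T$ is unstable, choose the indiscernible sequence so that it is ordered by an $\cL$-formula. Then $\EM(\mathbb{R}^{\omega})$ and $\EM(\mathbb{R})$ are Borel models by Fact \ref{EM}, and Lemma \ref{nochain} distinguishes them. If $T$ is stable but not $\omega$-stable, compare Lemma \ref{stableEM} with Fact \ref{Steinhorn}$(ii)$. If $T$ is $\omega$-stable and has a Vaughtian pair, compare $(i)$ and $(iii)$ of Fact \ref{Steinhorn}.
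\end{proof}

\subsection{Examples and non-examples}

\begin{corollary} In every characteristic there are $2^{\aleph_0}$ algebraically closed Borel fields of size continuum, none of which admits a Borel embedding into another. In particular, the field $\mathbb{C}$ has Borel dimension $2^{\aleph_0}$.
\end{corollary}

\begin{proof} The theory is strongly minimal and not disintegrated. By quantifier elimination, all embeddings between its models are elementary.
\end{proof}

\begin{corollary} No expansion of an infinite group has a Borel categorical theory.
\end{corollary}

\begin{proof} Otherwise Theorem \ref{main} provides a disintegrated $D$. Let $a$ and $b$ be independent generics of the group over $M_0$, and let $e = a \cdot b$. Then $e$ is generic, and independent from each of $a$ and $b$. By Lemma \ref{asm} and disintegration, $\cl(e) \subseteq \cl(a) \cup \cl(b)$. So $\cl(e) \subseteq M_0$, and Lemma \ref{asm} gives $e \in M_0$, a contradiction.
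\end{proof}

\begin{example} By Lemma \ref{finiteparam}, a disintegrated strongly minimal set in a totally categorical theory has finite classes. So a totally categorical theory is Borel categorical exactly when it is disintegrated. For instance, the theory of the line graph of an infinite complete graph is Borel categorical, while the theory of $(\mathbb{Z}/4\mathbb{Z})^{\omega}$ has $2^{\aleph_0}$ Borel models up to Borel isomorphism. The theory of infinitely many distinct constants is Borel categorical without being $\aleph_0$-categorical. The theory of $\mathbb{Z}$ with the successor function is disintegrated, but its classes are infinite, so it also has $2^{\aleph_0}$ Borel models.
\end{example}

For theories which are not uncountably categorical, our argument only produces two Borel models. The full spectrum remains to be determined.

\begin{question} If a complete countable theory has uncountably many Borel models up to Borel isomorphism, must it have $2^{\aleph_0}$ of them? Does every unstable theory have $2^{\aleph_0}$?
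\end{question}

\begin{thebibliography}{99}

\bibitem{BL} J. T. Baldwin and A. H. Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic \textbf{36} (1971), 79--96.

\bibitem{BLas} J. T. Baldwin and M. C. Laskowski, \emph{Henkin constructions of models with size continuum}, Bull. Symb. Log. \textbf{25} (2019), 1--33.

\bibitem{FK} M. L. Fredman and J. Koml\'{o}s, \emph{On the size of separating systems and families of perfect hash functions}, SIAM J. Algebraic Discrete Methods \textbf{5} (1984), 61--68.

\bibitem{GT} J. L. Goh and C.-M. Tran, \emph{Categoricity without power}, arXiv:2605.00697 (2026).

\bibitem{HN} G. Hjorth and A. Nies, \emph{Borel structures and Borel theories}, J. Symbolic Logic \textbf{76} (2011), 461--476.

\bibitem{HS} E. Hrushovski and S. Shelah, \emph{Stability and omitting types}, Israel J. Math. \textbf{74} (1991), 289--321.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

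\bibitem{KST} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Marker} D. Marker, \emph{Borel categoricity}, postings to the FOM list, July 10, 16 and 18, 2003, \url{https://cs.nyu.edu/pipermail/fom/2003-July/007015.html}.

\bibitem{MN} A. Montalb\'{a}n and A. Nies, \emph{Borel structures: a brief survey}, Effective Mathematics of the Uncountable, Lecture Notes in Logic, vol. 41, Cambridge University Press, 2013.

\bibitem{Morley} M. Morley, \emph{Categoricity in power}, Trans. Amer. Math. Soc. \textbf{114} (1965), 514--538.

\bibitem{Shelah} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, second ed., North-Holland, 1990.

\bibitem{St} C. I. Steinhorn, \emph{Borel structures and measure and category logics}, Model-Theoretic Logics (J. Barwise and S. Feferman, eds.), Springer, 1985, pp. 579--596.

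\bibitem{TZ} K. Tent and M. Ziegler, \emph{A course in model theory}, Lecture Notes in Logic, vol. 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
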